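\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\tC}{\tilde C}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
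\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Phase diagrams for piecewise monotonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the phase diagram of an arbitrary transitive piecewise monotonic interval map with positive entropy, for all potentials that are H\"older in the natural coding. If the map has $d$ branches, then there are at most $2d$ measures of zero entropy such that every potential either is hyperbolic or has one of these measures as an equilibrium state. Consequently there are at most $4d$ phase transitions along any line of potentials, and uniqueness holds on an open dense set. The same is true for subshift factors. This finiteness does not extend to the equilibrium states themselves: we construct a topologically exact map with five branches and constant slope for which a piecewise constant potential has uncountably many ergodic equilibrium states. We give applications to ergodic optimisation and to piecewise affine expanding maps of the square.
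\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}\label{sec:results}

A map $f$ of $[0,1]$ is \defn{piecewise monotonic} with $d$ \defn{branches} if there are points $0=c_0<\dots<c_d=1$ such that $f$ is continuous and strictly monotonic on each $(c_{a-1},c_a)$. The itineraries of orbits with respect to these intervals generate a one-sided shift space $X$ on $d$ symbols, the \defn{coding space} of $f$. The one-sided itineraries of the points $c_a$ are the $2d$ \defn{kneading sequences}. See \S\ref{sec:defs} for full definitions.

Given a continuous potential $\ph\colon X\to\RR$, let
\[
P(\ph)=\max_\mu\Big(h(\mu)+\int\ph\,d\mu\Big),
\qquad
\beta(\ph)=\max_\mu\int\ph\,d\mu,
\]
where $\mu$ runs over the invariant Borel probability measures. The first maximum is attained by the \defn{equilibrium states} and the second by the \defn{maximising measures}. The potential is \defn{hyperbolic} if $P(\ph)>\beta(\ph)$, or equivalently, if it has no equilibrium state of zero entropy.

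The classical thermodynamic formalism for these maps assumes hyperbolicity. Our first result covers all H\"older potentials. It says that hyperbolicity can fail in only finitely many ways, which are determined by the map alone.

\begin{theorem}\label{thm:main}
Let $X$ be the coding space of a topologically transitive piecewise monotonic map with $d$ branches and positive entropy. There are ergodic measures $\nu_1,\dots,\nu_s$ of zero entropy, where $0\leq s\leq 2d$, such that every H\"older $\ph\colon X\to\RR$ satisfies exactly one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{good} $\ph$ is hyperbolic. It has a unique equilibrium state, which has exponential decay of correlations up to a period and satisfies the central limit theorem for H\"older observables. For every H\"older $\psi$, the function $t\mapsto P(\ph+t\psi)$ is real analytic near $0$.
\item\label{frozen} One of the measures $\nu_1,\dots,\nu_s$ is an equilibrium state for $\ph$.
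\end{enumerate}
Moreover, \ref{frozen} holds if and only if $\frac1n\max_\kappa S_n\ph(\kappa)$ converges to $P(\ph)$ as $n\to\infty$, where $\kappa$ runs over the kneading sequences.
\end{theorem}

We call $\FFF_i=\{\ph : P(\ph)=\int\ph\,d\nu_i\}$ a \defn{frozen phase}.

\begin{corollary}\label{cor:diagram}
In the setting of Theorem \ref{thm:main}, the following are true.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In each H\"older space $C^\alpha(X)$, the non-hyperbolic potentials form the union of the closed convex sets $\FFF_1,\dots,\FFF_s$.
\item For all H\"older $\ph,\psi$, the function $t\mapsto P(\ph+t\psi)$ is real analytic on $\RR$ with the exception of at most $4d$ points.
\item The equilibrium state is unique for every potential outside the closed nowhere dense set $\bigcup_i\partial\FFF_i\subset C^\alpha(X)$.
\end{enumerate}
\end{corollary}

One might expect that a finite number of phases comes with a finite number of ergodic equilibrium states. Our second result shows that it does not, and also that the bounds above must grow linearly with $d$.

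\begin{theorem}\label{thm:example}
There is a topologically exact piecewise linear map with five increasing branches of the same slope such that, for $\ph=\one_{[2]}-\one_{[4]}$ and every $t\geq1$, the potential $t\ph$ has pressure zero and uncountably many ergodic equilibrium states.

For every $N\in\NN$ there is also a topologically exact map with $5N$ branches and constant slope for which every maximum of $N$ affine functions of $t$ is equal to $P(\ph+t\psi)$ for some $\ph,\psi$ that are constant on each branch.
\end{theorem}

Theorem \ref{thm:main} comes from two results about shift spaces. Let $X$ be a one-sided shift with language $\LLL$. Following Buzzi \cite{Bu05}, a word $w\in\LLL$ is a (left) \defn{constraint} if there is $v$ such that $w_{[2,\abs w]}v\in\LLL$ but $wv\notin\LLL$. The coding space of a map with $d$ branches has at most $2d$ constraints of each length. Say that $X$ is \defn{strongly transitive} if for every $w\in\LLL$ there is $\tau\in\NN$ such that every $v\in\LLL$ has $wuv\in\LLL$ for some $u$ with $\abs u\leq\tau$.

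\begin{theorem}\label{thm:max}
Let $X$ be a shift space with at most $r$ constraints of each length. There are ergodic measures $\nu_1,\dots,\nu_s$, where $0\leq s\leq r$, with the following property. If $\ph$ is H\"older and no $\nu_i$ is maximising for $\ph$, then some subshift of finite type contained in $X$ supports every maximising measure for $\ph$.
\end{theorem}

\begin{theorem}\label{thm:shifts}
Let $X$ be a strongly transitive shift space with at most $r$ constraints of each length, and let $Y$ be a subshift factor of $X$ with positive entropy. There are at most $r$ ergodic measures of zero entropy on $Y$ for which every H\"older potential on $Y$ satisfies exactly one of \ref{good} and \ref{frozen}.
\end{theorem}

\subsubsection*{Structure of the paper}
In \S\S\ref{sec:motivation}--\ref{sec:square} we discuss earlier work and give two applications. Definitions are in \S\ref{sec:defs}, and \S\ref{sec:intermediate} contains the intermediate results from which the positive statements follow. Theorems \ref{thm:max} and \ref{thm:shifts} are proved in \S\ref{sec:symbolic}, and Theorem \ref{thm:main} and Corollary \ref{cor:diagram} in \S\ref{sec:interval}. The construction for Theorem \ref{thm:example} occupies \S\ref{sec:example} and does not use \S\S\ref{sec:intermediate}--\ref{sec:interval}. The applications are proved in \S\ref{sec:other}.

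\subsection{Motivating questions}\label{sec:motivation}

Hyperbolic potentials on piecewise monotonic maps are well understood, through the work of Hofbauer and Keller \cite{HK82}, Denker, Keller and Urba\'nski \cite{DKU90}, and Baladi and Keller \cite{BK90}. Under the condition $\sup\ph<P(\ph)$, Buzzi \cite{Bu95} bounded the number of ergodic equilibrium states without assuming transitivity. The consequences of hyperbolicity listed in \ref{good} are thus not new. We take them from Climenhaga's theorem on specification and towers \cite{Cl18}, which also covers factors.

That theorem leaves open which potentials are hyperbolic \cite[\S1.8]{Cl18}. All H\"older potentials are hyperbolic for continuous transitive maps \cite{Bu04}, for $\beta$-shifts \cite{CT13}, and for factors of $\beta$-shifts \cite{CC19}; see \cite{LRL14} for smooth maps. Buzzi conjectured in \cite{Bu04} that continuity is unnecessary. This would have given uniqueness and analyticity for all H\"older potentials. Behind the conjecture lie two questions.
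\begin{enumerate}
\item Does a piecewise monotonic map have only finitely many phase transitions along each line of H\"older potentials?
\item Does each H\"older potential have only finitely many ergodic equilibrium states?
\end{enumerate}
For transitive maps with positive entropy, Corollary \ref{cor:diagram} answers the first positively and Theorem \ref{thm:example} answers the second negatively. In particular the conjecture fails as stated, and Theorem \ref{thm:main} gives a form in which it holds for every map. Some regularity is needed here, since continuous potentials on a full shift can have infinitely many phase transitions \cite{KQW21}.

The closest earlier criteria ask that the boundary of the partition carry less than the full pressure \cite{BS03}. For Lorenz maps this is the condition $\varlimsup\frac1n\max_\kappa S_n\ph(\kappa)<P(\ph)$ used by Bronzi and Oler \cite{BO17}. It involves every accumulation point of the empirical measures of the kneading sequences, and these may form an infinite-dimensional set. The key point of this paper is that the \emph{lower} limit is enough. We may therefore fix one sequence of times, independent of $\ph$, along which all $2d$ empirical measures converge. This use of a single sequence of scales resembles Boshernitzan's bound on the number of ergodic measures of a shift with linear complexity \cite{Bo84}; see also \cite{BH04} for interval maps with zero entropy.

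\subsection{Ergodic optimisation}

Contreras \cite{Co16} proved that for an expanding map, such as an irreducible one-sided subshift of finite type (SFT), there is an open dense set of Lipschitz functions each of which has a unique maximising measure, carried by a periodic orbit. For general shifts, Huang, Jenkinson, Xu and Zhang \cite{HJXZ} showed that the typical maximising measure is periodic or is carried by a certain subshift, the Markov boundary. In our setting the exceptions reduce to a finite list.

\begin{theorem}\label{thm:tpo}
Let $X$ and $\nu_1,\dots,\nu_s$ be as in Theorem \ref{thm:max}; for example, $X$ may be the coding space of any piecewise monotonic map. For every $\alpha>0$, there is an open dense subset of $C^\alpha(X)$ on which the maximising measure is unique and is either periodic or one of $\nu_1,\dots,\nu_s$.
\end{theorem}

The second alternative cannot be removed; see Remark \ref{rmk:aperiodic}.

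\subsection{Expanding maps of the square}\label{sec:square}

Piecewise monotonic maps with positive entropy have finitely many ergodic measures of maximal entropy \cite{Ho79,Ho81}. So do piecewise affine maps whose coding is of quasi-finite type \cite{Bu05}. Theorem \ref{thm:example} shows that in dimension two, expansion and exactness cannot replace that hypothesis.

\begin{corollary}\label{cor:square}
There is a topologically exact, expanding, piecewise affine map of the square, with finitely many rectangular pieces, that has uncountably many ergodic measures of maximal entropy.
\end{corollary}

We leave the following open.

\begin{question}
What is the least number of branches for which a H\"older potential on a transitive map with positive entropy can have infinitely many ergodic equilibrium states? Which Choquet simplices arise as sets of equilibrium states?
\end{question}

\section{Definitions}\label{sec:defs}

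\subsection{Shift spaces and potentials}

A \defn{shift space} is a non-empty closed set $X\subset\AAA^{\NN\cup\{0\}}$ with $\sigma X\subset X$, where $\AAA$ is finite and $\sigma$ is the shift map. We use the metric $e^{-\min\{k\,:\,x_k\neq y_k\}}$, and $C^\alpha(X)$ is the Banach space of $\alpha$-H\"older functions. Write $\LLL=\LLL(X)$ for the language, $\mathcal D_n$ for the words of length $n$ in a collection $\mathcal D$, and $[w]$ for the cylinder of $w$. With $S_n\ph=\sum_{j<n}\ph\circ\sigma^j$, put
\[
\hat\ph(w)=\sup_{[w]}S_{\abs w}\ph,\qquad
\Lambda_n(\ph)=\sum_{w\in\LLL_n}e^{\hat\ph(w)}.
\]
Then $P(\ph)=\lim\frac1n\log\Lambda_n(\ph)$ and $\beta(\ph)=\lim\frac1n\sup S_n\ph$. For $k\geq0$ let
\[
V_k(\ph)=\sup\{\abs{S_n\ph(x)-S_n\ph(y)} : n\geq0,\ x_{[0,n+k)}=y_{[0,n+k)}\}.
\]
This is at most the H\"older seminorm of $\ph$ times $\sum_{j>k}e^{-\alpha j}$. So $V_k$ is a continuous seminorm on $C^\alpha(X)$, and $V_k(\ph)\to0$ as $k\to\infty$.

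\subsection{Follower sets and constraints}

The \defn{follower set} of $w\in\LLL$ is $F(w)=\{v: wv\in\LLL\}$. Thus a non-empty word is a constraint exactly when deleting its first symbol changes its follower set. Write $\CCC$ for the collection of constraints, and let $X_n$ be the set of $x\in X$ that contain no word of $\CCC_n$. We need three facts.
\begin{enumerate}[label=\textbf{[C\arabic*]}]
\item\label{C1} Non-empty prefixes of constraints are constraints.
\item\label{C2} If $z$ is a suffix of $w$ and no longer suffix of $w$ is a constraint, then $F(w)=F(z)$.
\item\label{C3} $X_n$ is an SFT, or is empty.
\end{enumerate}
The first holds because $F(w)=F(w')$ implies $F(wv)=F(w'v)$. For the second, delete one symbol at a time. For the third, suppose that $\abs w>n$, that $w_{[1,n]}\in\LLL\setminus\CCC$, and that $w_{[2,\abs w]}\in\LLL$. Then $w\in\LLL$. By induction, $X_n$ is the set of all sequences whose subwords of length $n$ lie in $\LLL\setminus\CCC$.

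\subsection{Piecewise monotonic maps}

Write $I(a)=(c_{a-1},c_a)$. We regard $f$ as undefined at the points $c_a$. For a word $w$ on $\{1,\dots,d\}$, the set $I(w)=\bigcap_{j}f^{-(j-1)}I(w_j)$ is an open interval or is empty. The coding space is the shift whose language is $\{w: I(w)\neq\emptyset\}$, and the \defn{entropy} of $f$ is the entropy of this shift. For each $n$, all points sufficiently close to $c_a$ on a given side lie in one $I(w)$ with $\abs w=n$. These words are the prefixes of a kneading sequence.

The map is \defn{topologically transitive} if $\bigcup_{n\geq0}f^n(U)$ is dense for every non-empty open $U$. It is \defn{topologically exact} if every such $U$ has $f^n(U)\supset(0,1)$ for some $n$. When $f$ is uniformly expanding, every function that is H\"older on each branch induces a H\"older potential on the coding space.

\section{Intermediate results and structure of the proofs}\label{sec:intermediate}

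The main estimate says that if all constraints of one sufficiently large length are inefficient for $\ph$, then maximising measures avoid constraints of that length altogether. No assumption is made about longer constraints. We set $\max\emptyset=-\infty$.

\begin{proposition}\label{prop:scale}
Suppose that $\#\CCC_n\leq r$ for all $n$, and that $\ph\in C^\alpha(X)$ satisfies
\begin{equation}\label{eqn:gap}
\varliminf_{n\to\infty}\frac1n\max_{w\in\CCC_n}\hat\ph(w)<\beta(\ph).
\end{equation}
Then there are $n\in\NN$ and a neighbourhood $\UUU$ of $\ph$ in $C^\alpha(X)$ with the following property. If $\psi\in\UUU$ and $\mu$ is maximising for $\psi$, then $\supp\mu\subset X_n$, and the functions $S_L\psi-L\beta(\psi)$, $L\in\NN$, are uniformly bounded on $\supp\mu$.
\end{proposition}

Words that avoid long constraints can be glued, and this produces entropy.

\begin{proposition}\label{prop:gain}
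Let $X$ be strongly transitive, let $\pi\colon X\to Y$ be a factor map onto a shift with positive entropy, and let $\psi\colon Y\to\RR$ be H\"older. Suppose that for some $n$ there is a subshift $K\subset X_n$ on which the functions $S_L(\psi\circ\pi)-L\beta(\psi)$ are uniformly bounded. Then $\psi$ is hyperbolic.
\end{proposition}

For hyperbolic potentials we quote the following. It combines Theorems 1.1 and 1.4 and Proposition 8.3 of \cite{Cl18} as described in \S1.8 of that paper, taking $\CCC^+=\mathcal D$ and $\CCC^-=\emptyset$.

\begin{theorem}[Climenhaga]\label{thm:Cl}
Let $X$ be a shift with $\sigma X=X$. Suppose that $\mathcal D\subset\LLL$ is closed under taking prefixes and that $\#\mathcal D_n$ grows subexponentially. Suppose also that for every $M$ there is $\tau$ such that, whenever $v,w\in\LLL$ have no suffix of length at least $M$ in $\mathcal D$, we have $vuw\in\LLL$ for some $u$ with $\abs u\leq\tau$. Then every hyperbolic H\"older potential on a subshift factor of $X$ has all the properties in \ref{good}.
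\end{theorem}

The link to interval maps is the next statement. It is essentially known (see \cite{Ho79,Bu05} for the first part and \cite{Ka02} for the second), but we include a proof in the form that we need.

\begin{proposition}\label{prop:interval}
In the coding space $X$ of a piecewise monotonic map with $d$ branches, every constraint is a prefix of a kneading sequence, so $\#\CCC_n\leq2d$. If the map is topologically transitive with positive entropy, then $X$ is strongly transitive.
\end{proposition}

\section{Proofs of Theorems \ref{thm:max} and \ref{thm:shifts}}\label{sec:symbolic}

\subsection{Erasing loops}

A word that avoids $\CCC_n$ is a path in a part of the Markov diagram of Hofbauer and Buzzi that has $O(n)$ vertices. Erasing its loops does not substantially decrease its ergodic sum. The next lemma makes this precise for H\"older potentials. Put
\[
\Gamma_\ph(N)=\max_{0\leq L\leq N}\sup_X S_L\ph .
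\]

\begin{lemma}\label{lem:erase}
Suppose that $\#\CCC_j\leq r$ for all $j$ and that $\beta(\ph)=0$. Given $k,n\in\NN$, let $N=(\#\AAA)^k+rn$. Then every $w\in\LLL$ with no subword in $\CCC_n$ satisfies
\[
\hat\ph(w)\leq\Gamma_\ph(N+k)+2NV_k(\ph).
\]
\end{lemma}

\begin{proof}
We first erase a single loop. Suppose that $x\in X$ and $k\leq i<j\leq L$ satisfy
\begin{equation}\label{eqn:loop}
F(x_{[0,i)})=F(x_{[0,j)}),\qquad x_{[i-k,i)}=x_{[j-k,j)}.
\end{equation}
By the first equality, the sequences
\[
x'=x_{[0,i)}x_{[j,\infty)},\qquad y=x_{[i-k,i)}(x_{[i,j)})^\infty
\]
lie in $X$. By the second, $y$ has period $j-i$, and so $S_{j-i}\ph(y)\leq0$. Now split
\[
S_L\ph(x)=S_{i-k}\ph(x)+S_{j-i}\ph(\sigma^{i-k}x)+S_{L-j+k}\ph(\sigma^{j-k}x).
\]
The points $x$ and $x'$ share their first $i$ symbols. The points $\sigma^{i-k}x$ and $y$ share their first $j-i+k$ symbols. Finally, $\sigma^{j-k}x=\sigma^{i-k}x'$. Therefore
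\begin{equation}\label{eqn:erase}
S_L\ph(x)\leq S_{L-(j-i)}\ph(x')+2V_k(\ph).
\end{equation}

Now let $x\in[w]$ and $L=\abs w$. We may assume that $L\geq k$. For $k\leq i\leq L$, let $z^i$ be the longest suffix of $x_{[0,i)}$ that is a constraint or has length $k$. By \ref{C1}, the word $w$ contains no constraint of length $n$ or more, so $z^i$ takes at most $N$ values. By \ref{C2}, the equality $z^i=z^j$ implies \eqref{eqn:loop}.

Put $i_1=k$. Given $i_t$, let $j_t\leq L$ be the largest index with $z^{j_t}=z^{i_t}$, and put $i_{t+1}=j_t+1$. Stop when $j_T=L$. The words $z^{i_1},\dots,z^{i_T}$ are distinct, so $T\leq N$. Erase the blocks $[i_t,j_t)$ in the order $t=T,\dots,1$. Each erasure leaves the earlier symbols unchanged, so \eqref{eqn:erase} applies whenever $i_t<j_t$. What remains of $w$ has length $k+T-1$, and the total error is at most $2TV_k(\ph)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}

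Subtracting constants, we may assume that $\beta(\ph)=0$, and likewise for the perturbations $\psi$, since $\beta$ is continuous. Choose $\eps>0$ such that
\begin{equation}\label{eqn:bad}
\hat\ph(w)<-2\eps n\quad\text{for all } w\in\CCC_n
\end{equation}
holds for infinitely many $n$. Fix $k$ with $2rV_k(\ph)<\eps/2$. We have $\Gamma_\ph(N)=o(N)$, and $N=(\#\AAA)^k+rn$ is linear in $n$. So we can fix $n$ that satisfies both \eqref{eqn:bad} and
\begin{equation}\label{eqn:low}
\Gamma_\ph(N+k)+2NV_k(\ph)<\eps n .
\end{equation}
With $k$ and $n$ fixed, these strict inequalities persist for all $\psi$ in a neighbourhood $\UUU$ of $\ph$.

Let $\psi\in\UUU$, $x\in X$, and $L\geq n$. Reading $x_{[0,L)}$ from left to right, repeatedly mark the first occurrence of a word of $\CCC_n$ that is disjoint from those already marked. Let $m(x)$ be the number of marked words. The rest of $x_{[0,L)}$ consists of at most $m(x)+1$ words with no subword in $\CCC_n$. By \eqref{eqn:bad}, \eqref{eqn:low} and Lemma \ref{lem:erase},
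\begin{equation}\label{eqn:count}
S_L\psi(x)\leq(m(x)+1)\eps n-2m(x)\eps n=(1-m(x))\eps n .
\end{equation}
Every occurrence of a word of $\CCC_n$ starts inside a marked one, so there are at most $nm(x)$ occurrences. If $\mu$ is maximising for $\psi$, then integrating \eqref{eqn:count} gives
\[
0\leq \eps n-\eps(L-n+1)\sum_{w\in\CCC_n}\mu[w].
\]
Sending $L\to\infty$ shows that $\supp\mu\subset X_n$.

The last step is the usual subordination argument \cite{Mo07}. By \eqref{eqn:count}, the function $u=\sup_{L\geq0}S_L\psi$ is bounded. It satisfies $u\geq\psi+u\circ\sigma$, and the two sides have the same $\mu$-integral, so they are equal $\mu$-a.e. Thus $\abs{S_L\psi}\leq\sup u$ holds $\mu$-a.e., and by continuity it holds on $\supp\mu$.
\qed

\subsection{Proof of Theorem \ref{thm:max}}\label{sec:measures}

Choose $n_j\to\infty$ along which $\#\CCC_{n_j}$ has a constant value $s\leq r$. Write $\CCC_{n_j}=\{w^{j,1},\dots,w^{j,s}\}$ and pick $x^{j,i}\in[w^{j,i}]$. After passing to a subsequence, the measures $\frac1{n_j}\sum_{\ell<n_j}\delta_{\sigma^\ell x^{j,i}}$ converge to an invariant measure $\lambda_i$ for each $i$. Then
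\begin{equation}\label{eqn:lambda}
\frac1{n_j}\hat\ph(w^{j,i})\to\int\ph\,d\lambda_i
\quad\text{for every H\"older }\ph.
\end{equation}
Consider the set of continuous functions for which $\lambda_i$ is maximising. It has a countable uniformly dense subset. Almost every ergodic component of $\lambda_i$ is maximising for every function in this subset, and hence for every function in the set. Let $\nu_i$ be such a component.

If no $\nu_i$ is maximising for $\ph$, then no $\lambda_i$ is, and \eqref{eqn:lambda} shows that
\begin{equation}\label{eqn:test}
\ph\text{ satisfies \eqref{eqn:gap}.}
\end{equation}
Proposition \ref{prop:scale} and \ref{C3} complete the proof.
\qed

\subsection{Proof of Proposition \ref{prop:gain}}

Assume that $\beta(\psi)=0$, let $K'=\pi(K)$, and let $Q$ bound $\abs{S_L\psi}$ on $K'$. If $K'=Y$, then $P(\psi)$ is the entropy of $Y$, which is positive. Otherwise fix a word $g\in\LLL(Y)\setminus\LLL(K')$.

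By \ref{C1} and \ref{C2}, the words of $\LLL(K)$ have only finitely many follower sets in $X$. The constant in the definition of strong transitivity depends only on the follower set of $w$. So one constant serves for all words of $\LLL(K)$ and for a word that codes to $g$. Since $\pi$ is a block code, there is $\tau$ with the following property: for every $w\in\LLL(K')\cup\{g\}$ and $v\in\LLL(Y)$, we have $wuv\in\LLL(Y)$ for some $u$ with $\abs u\leq\tau$.

Let $\ell=\tau+\abs g$ and $R\in\NN$. For $1\leq i\leq R$, choose $w^i\in\LLL(K')$ of length $i\ell$. Gluing from right to left, we associate to each $(i_1,\dots,i_m)\in\{1,\dots,R\}^m$ a word
\[
z=w^{i_1}u^1gv^1\,w^{i_2}u^2gv^2\cdots w^{i_m}u^mgv^m\in\LLL(Y),
\qquad \abs{u^j},\abs{v^j}\leq\tau .
\]
The longest prefix of $z$ that lies in $\LLL(K')$ has length in $[i_1\ell,(i_1+1)\ell)$, so $z$ determines $i_1$. If we also know $\abs{u^1}$ and $\abs{v^1}$, then we can recover $i_2$ in the same way, and so on. Thus we obtain at least $R^m(\tau+1)^{-2m}$ distinct words.

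Each of them has length at most $m(R+2)\ell$. Each also satisfies $\hat\psi(z)\geq-mQ'$, where $Q'=Q+V_0(\psi)+(2\tau+\abs g)\sup\abs\psi$ is independent of $R$. Taking $R\geq2(\tau+1)^2e^{Q'}$ gives
\[
\sum_{L\leq m(R+2)\ell}\Lambda_L(\psi)\geq2^m\quad\text{for all }m,
\]
and so $P(\psi)>0$.
\qed

\subsection{Proof of Theorem \ref{thm:shifts}}

Strong transitivity gives $\sigma X=X$. Together with \ref{C1} and \ref{C2}, it shows that Theorem \ref{thm:Cl} applies with $\mathcal D=\CCC$. So every hyperbolic H\"older potential on $Y$ satisfies \ref{good}.

Let $\pi\colon X\to Y$ be the factor map. Take the measures $\nu_i$ from \S\ref{sec:measures}, and let the list for $Y$ consist of those $\pi_*\nu_i$ that have zero entropy. Suppose that $\psi$ is H\"older and not hyperbolic, and put $\ph=\psi\circ\pi$. Every invariant measure on $Y$ lifts to $X$, so $\beta(\ph)=\beta(\psi)=P(\psi)$.

If no $\nu_i$ were maximising for $\ph$, then \eqref{eqn:test} and Propositions \ref{prop:scale} and \ref{prop:gain} would show that $\psi$ is hyperbolic. Therefore $\int\psi\,d\pi_*\nu_i=P(\psi)$ for some $i$. This measure has zero entropy and is an equilibrium state, which gives \ref{frozen}. Finally, \ref{frozen} is incompatible with hyperbolicity.
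\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:diagram}}\label{sec:interval}

\subsection{Proof of Proposition \ref{prop:interval}}

Every symbol is a prefix of a kneading sequence, so consider a constraint $av$ with $a$ a symbol and $v$ non-empty. The interval $I(v)$ meets $f(I(a))$. It is not contained in $f(I(a))$, since otherwise $F(av)=F(v)$. Hence $I(v)$ contains an endpoint of $f(I(a))$. Then $I(av)$ shares an endpoint with $I(a)$, so $av$ is a prefix of a kneading sequence.

Now assume transitivity and positive entropy, and let $J$ be a non-empty open interval. We show that $\bigcup_{n\leq\tau}f^n(J)$ has finite complement for some $\tau$. For $J=f^{\abs w}(I(w))$ this union meets every $I(v)$, which proves strong transitivity.

\medskip\noindent\textsc{Step 1} (\emph{there are no homtervals}):
Suppose that no iterate of some non-empty open interval contains a point $c_a$. Then the interval has a single itinerary. By transitivity it meets one of its later iterates, so this itinerary is periodic. Again by transitivity, the itinerary contains every word of $\LLL$. This contradicts positive entropy.

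\medskip\noindent\textsc{Step 2} (\emph{$V=\bigcup_{n\geq0}f^n(J)$ has finite complement}):
The set $V$ is open and $f(V)\subset V$. Call a component of $V$ special if it contains some $c_a$. A special component is mapped into at most $d$ components. Any other component is mapped into a single one, and by Step 1, repeating this leads to a special component. So only finitely many components can be reached from the special ones. Their union is non-empty, open and forward invariant, hence dense.

\medskip\noindent\textsc{Step 3} (\emph{one-sided neighbourhoods}):
A \emph{side} is a point together with a direction into $(0,1)$. Its neighbourhoods are the intervals $(p,p+\delta)$ or $(p-\delta,p)$. The map $f$ acts on sides, and every side has a preimage because the images of the $d$ branches have dense union.

Call a side covered if some $f^n(J)$ contains one of its neighbourhoods. By Step 2 there are finitely many uncovered sides, and their preimages are uncovered. So $f$ permutes them, and each has exactly one preimage.

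Suppose that there is an uncovered side, say the right side of $p$, and let $q$ be its period. For small $\delta$, the map $f^q$ is continuous and increasing on $W=(p,p+\delta)$, with limit $p$ at $p$. By Step 1 we have $f^q(x)>x$ on $W$. The side has only one preimage under $f^q$, so for small $\delta$ no other branch of $f^q$ has image meeting $W$. Thus $f^{-q}(W)\subset W$, and
\[
\bigcup_{j\geq0}f^{-j}(W)=\bigcup_{j<q}f^{-j}(W).
\]
The right-hand side is a union of boundedly many intervals whose lengths tend to $0$ with $\delta$. So it is not dense for small $\delta$, which contradicts transitivity.

Hence every side is covered, and compactness of $[0,1]$ provides $\tau$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

The dichotomy follows from Proposition \ref{prop:interval} and Theorem \ref{thm:shifts} with $Y=X$. For the last claim, the upper limit of $\frac1n\max_\kappa S_n\ph(\kappa)$ is at most $\beta(\ph)$, so convergence to $P(\ph)$ implies that $\ph$ is not hyperbolic.

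Conversely, suppose that $\beta(\ph)=P(\ph)$ and that convergence fails. Every $w\in\CCC_n$ satisfies $\hat\ph(w)\leq\max_\kappa S_n\ph(\kappa)+V_0(\ph)$, so \eqref{eqn:gap} holds. Propositions \ref{prop:scale} and \ref{prop:gain} then show that $\ph$ is hyperbolic, a contradiction.
\qed

\subsection{Proof of Corollary \ref{cor:diagram}}

The set $\FFF_i$ is the zero set of the continuous, convex, non-negative function $\ph\mapsto P(\ph)-\int\ph\,d\nu_i$. This gives (1).

A line meets each $\FFF_i$ in a closed interval, possibly empty, on which the pressure is affine. Outside these intervals the pressure is analytic by \ref{good}. The intervals have at most $4d$ endpoints, which gives (2).

For (3), let $\ph$ lie in the interior of $\FFF_i$ and let $\mu$ be an equilibrium state for $\ph$. For $\psi\in C^\alpha(X)$ and small $t$ of either sign,
\[
t\int\psi\,d\nu_i=P(\ph+t\psi)-P(\ph)\geq t\int\psi\,d\mu .
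\]
Hence $\mu=\nu_i$. Outside $\bigcup_i\FFF_i$, uniqueness is part of \ref{good}. The boundary of a closed set is closed and nowhere dense.
\qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

The construction starts from an induction scheme for exchanges of four intervals, with the permutation used in Keane's non-uniquely ergodic example \cite{Ke77}. We add a fifth branch that covers the whole interval. At each step of the induction we send both ends of one exchanged interval through this branch on a common excursion, which can follow a periodic orbit built at an earlier step.

Every periodic orbit will have a negative $\ph$-average, while certain long words $B_k$ have positive averages. Combining the two produces a new periodic orbit that is close to the old one and has average much closer to zero. The equilibrium states are limits of such orbits along the branches of a binary tree. The proof is symbolic and uses no facts about interval exchanges.

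\subsection{Lexicographic shifts}

Give $\Omega=\{1,\dots,d\}^{\NN\cup\{0\}}$ the lexicographic order, where $d\geq2$, and fix closed order intervals $J(1),\dots,J(d)\subset\Omega$. Let
\[
Z=\{x\in\Omega:\sigma^{n+1}x\in J(x_n)\text{ for all }n\geq0\}.
\]
Extend $J$ to all non-empty words by the rule
\begin{equation}\label{eqn:J}
J(vw)=\{y\in J(w): wy\in J(v)\}.
\end{equation}
Call $w$ \defn{full} if $J(w)=\Omega$. Concatenations and suffixes of full words are full. Let $X$ be the closure of the set of infinite concatenations of full words. Then $X$ is a subshift of $Z$, and its language consists of the prefixes of full words.

\begin{lemma}\label{lem:realise}
If every symbol occurs in a full word, then $X$ is the coding space of a topologically exact piecewise linear map with $d$ increasing branches of the same slope, which is greater than $1$.
\end{lemma}

\begin{proof}
Every symbol begins a full word, and $wX\subset X$ when $w$ is full. So $X$ has positive entropy and no isolated points.

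We claim that $\sigma$ maps each $[a]$ onto an order interval of $X$. Suppose that $ax,ax',y\in X$ with $x<y<x'$. Every long prefix $v$ of $y$ has $v\Omega\subset[x,x']\subset J(a)$. Extend $v$ to a full word $w$. Then $aw$ is full, so $av\in\LLL(X)$. This gives $ay\in X$ and proves the claim.

Take a non-atomic probability measure with support $X$, and let $\chi\colon X\to[0,1]$ be its distribution function. Then $\chi$ is monotone and onto, and it identifies two points exactly when no point of $X$ lies between them. By the claim, $\sigma$ induces a strictly increasing map from the interval $\chi[a]$ onto an interval, and such a map is continuous.

These branches define a piecewise monotonic map. For each word $w$, the set $I(w)$ agrees with $\chi[w]$ up to a countable set, so the coding space is $X$. Every non-empty open interval contains $I(w)$ for some full $w$, so the map is exact. Finally, a transitive piecewise monotonic map with positive entropy $h$ is conjugate, by an increasing homeomorphism, to a map of constant slope $e^h$. This is Parry's theorem, in the form given for discontinuous maps in \cite{AM15}.
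\end{proof}

\subsection{Renormalisation}\label{sec:renorm}

Take $d=5$. The construction depends on integers $m_k\geq2$ and words $E_k$ for $k\geq0$, which will be chosen in the order $E_0,m_0,E_1,m_1,\dots$. Define words by
\[
(A_0,B_0,C_0,G_0,H_0)=(1,2,3,4,5),\qquad \tC_k=C_kG_kE_k,
\]
and
\begin{equation}\label{eqn:words}
\begin{aligned}
H_{k+1}&=\tC_kH_kA_k, & C_{k+1}&=\tC_kH_{k+1}, & G_{k+1}&=\tC_kG_k,\\
A_{k+1}&=B_k^{m_k-1}A_kH_{k+1}, & B_{k+1}&=B_k^{m_k}A_kH_{k+1}.
\end{aligned}
\end{equation}
Note that the words in the first row do not depend on $m_k$. We always assume that
\begin{equation}\label{eqn:E}
E_k\text{ is a positive power of $4$ or of a word $A_jG_{j+1}$ with }j<k .
\end{equation}
When $k$ is fixed we omit it and use primes for level $k+1$.

Write $u\prec v$ if $u$ and $v$ differ at some position and $u$ has the smaller symbol at the first such position. By induction,
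\[
A\prec B\prec C\prec G\prec H .
\]
Define infinite sequences by iterating the relations
\begin{equation}\label{eqn:pins}
\pp=AH'\pp',\quad \qq=A'\qq',\quad \rr=H'\rr',\quad
\sss=GEH'\sss',\quad \ttt=GEHA\ttt'.
\end{equation}
They begin with $A$, $B$, $C$, $G$, $G$, respectively, and
\[
A\qq<\pp<\qq<\rr<\sss<\ttt<H\pp .
\]
Put $\Delta_k=[A\qq,H\pp]$ and
\[
J_k(H)=[A\qq,\pp],\quad J_k(B)=[\pp,\qq],\quad J_k(A)=[\qq,\rr],\quad
J_k(C)=[\sss,\ttt],\quad J_k(G)=\Omega .
\]
Observe that $\Delta_{k+1}=[\qq,H'\pp']\subset[\qq,\rr]$. The intervals $J_0$ serve as $J(1),\dots,J(5)$, and so define $Z$ and $X$. We have $Z\subset\Delta_0$.

\begin{lemma}\label{lem:renorm}
For every $k\geq0$, the following are true.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{inner} $J_k(W)\subset J(W)$ for each $W\in\{A,B,C,G,H\}$.
\item\label{outer} Every $x\in Z\cap\Delta_k$ has the form $Wy$, with $W\in\{A,B,C,G,H\}$ and $y\in J_k(W)$.
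\end{enumerate}
In particular, the words $G_k$ and $A_kG_{k+1}$ are full.
\end{lemma}

\begin{proof}
The last claim follows from \ref{inner} at levels $k$ and $k+1$, since $A'\prec G'\prec H'$ gives $G'\Omega\subset[\qq,\rr]$. For $k=0$, statements \ref{inner} and \ref{outer} hold by definition. Suppose that they hold up to level $k$. Then $E$ is full by \eqref{eqn:E}. Let
\[
\tilde J=[H'\sss',HA\ttt']\subset\Delta_k ,
\]
so that $[\sss,\ttt]=GE\tilde J$ and hence $\tilde J\subset J(\tC)$.

\emph{Proof of \ref{inner} at level $k+1$.}
We use \eqref{eqn:J} repeatedly. Since $G\Omega\subset\tilde J$, the word $G'$ is full.

Next let $y\in[A'\qq',\ttt']$; this interval contains the other four intervals $J_{k+1}(\cdot)$. Then $y\in[\qq,\rr]$, $Ay\in[A\qq,\pp]$ and $HAy\in\tilde J$, so $y\in J(H')$. If $y\in[\sss',\ttt']$, then also $H'y\in\tilde J$, so $y\in J(C')$.

If $y\in[\pp',\rr']$, then $H'y\in[\qq,\rr]$, and $B^jAH'y\in[\pp,\qq]$ for $0\leq j\leq m-2$. So $y\in J(A')$. If moreover $y\leq\qq'$, then $A'y\in[\pp,\qq]$, and so $y\in J(B')$.

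\emph{Proof of \ref{outer} at level $k+1$.}
Let $x\in Z\cap\Delta_k$, and suppose that $x$ does not begin with $G$. The intervals $J_k(W)$ with $W\neq G$ lie in $\Delta_k$, so we can apply \ref{outer} repeatedly. There are four cases.
\begin{enumerate}[label=$\langle\arabic*\rangle$]
\item\label{cH} $x=Hy$. Then $y\in[A\qq,AH'\pp']$, so $x=HAz$ with $z\in\Delta_{k+1}$.
\item\label{cC} $x$ begins with $C$. Then $x=\tC y$ with $y\in\tilde J$, so $y$ begins with $C$, $G$ or $H$.
\begin{itemize}
\item If $y$ begins with $G$, then $x$ begins with $G'$.
\item If $y$ begins with $H$, then \ref{cH} gives $x=H'z$ with $z\in\Delta_{k+1}$.
\item If $y$ begins with $C$, then $y=\tC y^1$ with $y^1\in\tilde J$. Since $y\geq\tC HA\sss'$, we get $y^1\in[HA\sss',HA\ttt']$. So $x=C'z$ with $z\in[\sss',\ttt']$.
\end{itemize}
\item\label{cB} $x$ begins with $B$. After each $B$ the remaining sequence lies in $[\pp,\qq]$, and $\qq$ begins with $B^{m-1}A$. So $x=B^jAy$ with $1\leq j\leq m$. Here $Ay\geq\pp$ and $y\leq\rr$, which gives $y\in[H'\pp',H'\rr']$. Thus $x=B^jAH'z$ with $z\in[\pp',\rr']$. If $j=m$, then $A'z\leq\qq$, so $z\leq\qq'$.
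\item\label{cA} $x=Ay$. Then $y\in[\qq,\rr]$, so \ref{cC} or \ref{cB} applies to $y$.
\end{enumerate}
Now suppose that $x\in\Delta_{k+1}=[A'\qq',H'\pp']$. Then \ref{cC} or \ref{cB} applies to $x$. In \ref{cC}, the form $x=H'z$ forces $z\leq\pp'$. In \ref{cB}, either $j=m$, or $j=m-1$ and $z\geq\qq'$. In every case we obtain \ref{outer} at level $k+1$.
\end{proof}

The full word $A_1G_2$ contains all five symbols, so Lemma \ref{lem:realise} applies.

\subsection{An upper bound for the pressure}\label{sec:upper}

Let $\ph=\one_{[2]}-\one_{[4]}$. Write $S(w)$ for the number of $2$s in $w$ minus the number of $4$s, and put
\[
\gamma_k=S(B_k)/\abs{B_k}.
\]
We assume from now on that $\gamma_k>0$ for all $k$, and that $E_0=4^M$ with $M\geq2$.

By \ref{cH}--\ref{cA}, every $x\in Z\cap\Delta_k$ that does not begin with $G$ can be written as $x=uz$ with $z\in\Delta_{k+1}$, in one of the following ways:
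\begin{align}
&u\in\{\emptyset,\ A,\ HA,\ H'\};\label{eqn:u1}\\
&u=AH',\quad z\leq\rr';\label{eqn:u2}\\
&u\in\{B^jAH',\ AB^jAH'\},\quad 1\leq j\leq m,\quad z\in[\pp',\rr'].\label{eqn:u3}
\end{align}
Here we take $u=\emptyset$ when $x$ begins with $C'$ or $G'$. If $z$ begins with $G'$, then $z>\rr'$, and so only \eqref{eqn:u1} is possible.

Given $x=x^0\in Z$, write $x^k=u^kx^{k+1}$ in this way for $k=0,1,\dots$, and stop if $x^k$ begins with $G_k$. In that case we call the prefix $u^0\cdots u^{k-1}G_k$ of $x$ a \defn{return word} of rank $k$. Let $\RRR_k$ be the finite set of such words.

\begin{lemma}\label{lem:return}
There is $Q_k\geq1$, depending only on $E_0,m_0,\dots,m_{k-1},E_k$, such that whenever $m_kS(B_k)+S(E_{k+1})\leq0$, we have
\[
\sum_{w\in\RRR_{k+2}}e^{S(w)}\leq Q_k\,m_k\,e^{m_kS(B_k)+S(E_{k+1})}.
\]
\end{lemma}

\begin{proof}
Let $w=u^0\cdots u^ku^{k+1}G''$, where double primes denote level $k+2$. Then $u^{k+1}\in\{\emptyset,A',H'A',H''\}$. Expand $u^ku^{k+1}G''$ using
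\[
G''=C'G'E'G',\qquad H''=C'G'E'H'A',\qquad A'=B^{m-1}AH',
\]
and count the blocks $B$ and $E'$ that appear explicitly.
\begin{itemize}
\item If $u^{k+1}=\emptyset$, there are at most $m$ blocks $B$ and one block $E'$.
\item If $u^{k+1}=H''$, there are at most $2m$ blocks $B$ and two blocks $E'$.
\item If $u^{k+1}=A'$, then $x^{k+1}$ begins with $A'G''$, and so $x^{k+1}<A'H''\pp''=\pp'$. If $u^{k+1}=H'A'$, then $x^{k+1}>\rr'$. In both cases $u^k$ is not of type \eqref{eqn:u3}, so there are $m-1$ blocks $B$ and one block $E'$.
\end{itemize}
Since $S(B)>0$, these blocks contribute at most $mS(B)+S(E')$ to $S(w)$ in every case.

The rest of $w$ consists of $u^0,\dots,u^{k-1}$ and a bounded number of copies of $A,H,C',G',H'$. Its length, and the number of choices for $u^0,\dots,u^{k-1}$, are bounded in terms of $E_0,m_0,\dots,E_k$. Finally, there are at most $4(2m+5)$ choices for $u^k$ and $u^{k+1}$.
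\end{proof}

We impose the following condition.
\begin{enumerate}[label=\textbf{[I]}]
\item\label{I} $Q_k\,m_k\,e^{m_kS(B_k)+S(E_{k+1})}\leq2^{-k-4}$ for every $k\geq0$.
\end{enumerate}
We have $\RRR_0=\{4\}$. The set $\RRR_1$ has at most four words, each with $S(w)\leq-4$. So \ref{I} gives
\begin{equation}\label{eqn:58}
\sum_{k\geq0}\sum_{w\in\RRR_k}e^{S(w)}\leq e^{-1}+4e^{-4}+\tfrac18<\tfrac58 .
\end{equation}

Now suppose that $x$ has no return word of rank at most $k$. Applying \ref{cH}--\ref{cA} to $x^k$, and recalling that \ref{cC} or \ref{cB} applies to every point of $Z\cap\Delta_{k+1}$, we see that $x$ begins with a word
\begin{equation}\label{eqn:T}
u^0\cdots u^{k-1}\,v\,B_k^{\,j}\,v'\,C_kG_kE_k,
\qquad v\in\{\emptyset,A_k,H_kA_k\},\ v'\in\{\emptyset,A_k\},\ 0\leq j\leq m_k .
\end{equation}
Let $\TTT_k$ be the finite set of these words. Summing a geometric series in $j$, we find $Q_k'$, depending only on $E_0,m_0,\dots,m_{k-1}$, such that
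\begin{equation}\label{eqn:Tsum}
\sum_{w\in\TTT_k}e^{S(w)-\eps\abs w}\leq Q_k'e^{S(E_k)}
\quad\text{whenever }(\eps-\gamma_k)\abs{B_k}\geq1 .
\end{equation}
Our second condition is the following.
\begin{enumerate}[label=\textbf{[II]}]
\item\label{II} $\gamma_k\to0$, and $Q_k'e^{S(E_k)}\leq\frac14$ for infinitely many $k$.
\end{enumerate}

\begin{proposition}\label{prop:upper}
Suppose that \ref{I} and \ref{II} hold. For every $\eps>0$ there is a finite set $\WWW$ of non-empty words such that every $x\in Z$ begins with a word of $\WWW$, and
\[
\sum_{w\in\WWW}e^{S(w)-\eps\abs w}\leq\tfrac78 .
\]
Consequently $P(\ph)\leq0$ on $X$.
\end{proposition}

\begin{proof}
Take $\WWW=\RRR_0\cup\dots\cup\RRR_k\cup\TTT_k$ for a large $k$ as in \ref{II}, and use \eqref{eqn:58} and \eqref{eqn:Tsum}. Every word of $\LLL(X)$ is a concatenation of words of $\WWW$ followed by a word of bounded length. So $\Lambda_n(\ph-\eps)$ is at most a constant times $\sum_{j}(7/8)^j$. This gives $P(\ph)\leq\eps$.
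\end{proof}

\subsection{A tree of periodic orbits}

For a non-empty word $w$, let $\mu_w$ be the invariant measure on the orbit of $w^\infty$ in $\Omega$. We choose the parameters in stages $j=1,2,\dots$. Stage $j$ determines $E$ and $m$ at the three levels $3j-3$, $3j-2$, $3j-1$, and produces the full word
\[
W_j=A_{3j-1}G_{3j}.
\]
Put $W_0=4$ and $\rho_j=-S(W_j)/\abs{W_j}$. We regard $\lfloor j/2\rfloor$ as the parent of $j$. Besides \ref{I}, and the inequality in \ref{II} at each level $3j-3$, we will arrange that
\begin{gather}
\gamma_{3j-2},\ \gamma_{3j-1},\ \gamma_{3j}\in(2^{-j},2^{1-j}),\label{eqn:gamma}\\
0<\rho_j<\min(\rho_{j-1},2^{-4j-7}).\label{eqn:rho}
\end{gather}
By \eqref{eqn:rho}, the orbits of $W_{2i}^\infty$ and $W_{2i+1}^\infty$ are distinct. So at the end of stage $2i+1$, for $i\geq1$, we can fix a clopen set $U_i\subset\Omega$ that contains the first orbit and misses the second. At stage $j$ we will also arrange that
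\begin{equation}\label{eqn:close}
\abs{\mu_{W_j}(U_i)-\mu_{W_{\lfloor j/2\rfloor}}(U_i)}\leq2^{-j-4}
\quad\text{whenever } 3\leq 2i+1<j .
\end{equation}
We now carry out stage $j$. Let $k=3j-3$, so that $\gamma_k\geq2^{1-j}$.

\medskip\noindent\textsc{Step 1} (\emph{lowering the average of $B$}):
Take $E_k=4^M$. Then
\[
B_{k+1}=B_k^{m_k}A_kC_kG_k4^MH_kA_k .
\]
By letting $M$ and $m_k$ tend to infinity with a suitable ratio, we can make $\gamma_{k+1}$ approach any value in $(-1,\gamma_k)$. So we can achieve $\gamma_{k+1}\in(2^{-j},2^{1-j})$ with $M$ as large as we like. Take $M\geq2$ so large that the inequality in \ref{II} holds at level $k$ and, if $k\geq1$, the one in \ref{I} holds at level $k-1$. Then let $E_{k+1}$ be a power of $4$ so high that \ref{I} holds at level $k$.

\medskip\noindent\textsc{Step 2} (\emph{following the parent}):
Write $B=B_{k+1}$, $W=W_{\lfloor j/2\rfloor}$ and $\rho=\rho_{\lfloor j/2\rfloor}$. For a large integer $m$, put
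\[
m_{k+1}=m,\qquad E_{k+2}=W^n,\qquad n=\Big\lceil\frac{mS(B)+\sqrt m}{-S(W)}\Big\rceil .
\]
This respects \eqref{eqn:E}. By \eqref{eqn:words},
\[
W_j=B^{m-1}\,(A_{k+1}H_{k+2}C_{k+2}G_{k+2})\,W^n\,G_{k+2},
\]
where the bracket and the last factor do not depend on $m$. As $m\to\infty$, the following hold.
\begin{itemize}
\item The left-hand side of \ref{I} at level $k+1$ is at most $Q_{k+1}me^{-\sqrt m}$, which tends to $0$.
\item $\gamma_{k+2}\to\gamma_{k+1}$.
\item $S(W_j)=-\sqrt m+O(1)$ and $\abs{W_j}\geq m$, so $\rho_j$ is eventually positive and tends to $0$.
\item $\mu_{W_j}\to(1-\eta)\mu_W+\eta\mu_B$ in the weak* topology, where $\eta=\rho/(\rho+\gamma_{k+1})$.
\end{itemize}
If $j\geq2$, then \eqref{eqn:rho} for the parent gives $\rho<2^{-2j-5}$, and so $\eta<2^{-j-5}$. Hence for large $m$ we obtain \ref{I} at level $k+1$, the bound on $\gamma_{k+2}$ in \eqref{eqn:gamma}, and both \eqref{eqn:rho} and \eqref{eqn:close}.

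\medskip\noindent\textsc{Step 3} (\emph{preserving the average of $B$}):
We have $\gamma_{k+3}\to\gamma_{k+2}$ as $m_{k+2}\to\infty$. Choose $m_{k+2}$ so that \eqref{eqn:gamma} holds. Condition \ref{I} at level $k+2$ is secured in Step 1 of the next stage.

\medskip
This completes the choice of parameters, and both \ref{I} and \ref{II} hold.

\subsection{Completion of the proof}

By Proposition \ref{prop:upper}, every invariant measure on $X$ has $h(\mu)+\int\ph\,d\mu\leq0$. In particular $\int\ph\,d\mu\leq0$, and so $P(t\ph)\leq0$ for all $t\geq1$.

Each $\mu_{W_j}$ is supported in $X$, because $W_j$ is full. For each infinite branch $\omega$ of the binary tree rooted at $1$, choose a weak* limit point $\mu^\omega$ of the measures $\mu_{W_j}$, $j\in\omega$. By \eqref{eqn:rho} we have $\int\ph\,d\mu^\omega=0$. So $P(t\ph)=0$, and $\mu^\omega$ is an equilibrium state for every $t\geq1$.

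Suppose that $\omega$ passes through $2i$ and $\omega'$ passes through $2i+1$. All later vertices of both branches exceed $2i+1$, so \eqref{eqn:close} gives
\[
\mu^\omega(U_i)\geq\tfrac{15}{16},\qquad\mu^{\omega'}(U_i)\leq\tfrac1{16}.
\]
The set of equilibrium states is therefore not separable in the total variation norm. If only countably many of them were ergodic, then every equilibrium state would be a countable convex combination of these, and the set would be separable. Together with Lemma \ref{lem:realise}, this proves the first part of Theorem \ref{thm:example}.

For the second part, split $\{1,\dots,5N\}$ into $N$ groups of five consecutive symbols. In each group, define the words and sequences \eqref{eqn:words}--\eqref{eqn:pins} with the parameters just chosen. The fourth symbol of each group is given the interval $J=\Omega$, which is now the full shift on $5N$ symbols.

Every $x\in Z$ lies in the interval $\Delta_0$ of the group of its first symbol, and the arguments of \S\S\ref{sec:renorm}--\ref{sec:upper} apply unchanged in each group. Lemma \ref{lem:realise} again provides the map. Let $\ph_i$ be the copy of $\ph$ in the $i$th group, extended by zero, and let $\chi_i$ be the indicator function of that group. Fix $T\geq1$ with $N(7/8)^T<1$. Given $\ell_1,\dots,\ell_N\in\RR$ with maximum $\ell$, put
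\[
\Phi=\sum_i(T\ph_i+\ell_i\chi_i).
\]
Every $x\in Z$ begins with a word from one of the $N$ copies of $\WWW$, and each copy uses symbols from a single group. The total weight of these words for the potential $\Phi-\ell-T\eps$ is at most $N(7/8)^T<1$. As in Proposition \ref{prop:upper}, this gives $P(\Phi)\leq\ell$.

The copy of $\mu^\omega$ in the $i$th group gives $P(\Phi)\geq\ell_i$. Thus $P(\Phi)=\max_i\ell_i$, and it remains only to let each $\ell_i$ depend affinely on $t$.
\qed

\begin{remark}\label{rmk:aperiodic}
Suppose instead that every $E_k$ is a power of $4$, with $\abs{E_k}\to\infty$, and that the parameters grow so fast that \ref{I} holds and $\gamma_k>\frac12$ for all $k$. Each $B_k$ is a subword of the full word $A_{k+1}G_{k+2}$, so $\beta(\ph)\geq\frac12$.

By \eqref{eqn:T}, a point with no return word contains every $C_kG_kE_k$, so it is not periodic. Hence each periodic point is a concatenation of return words, and by \eqref{eqn:58} its $\ph$-average is at most $0$. It follows that no potential within uniform distance $\frac15$ of $\ph$ has a periodic maximising measure.
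\end{remark}

\section{Proofs of other results}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:tpo}}

Let $\MMM_i\subset C^\alpha(X)$ be the closed set of potentials for which $\nu_i$ is maximising. In the interior of $\MMM_i$ there is no other maximising measure, by the proof of Corollary \ref{cor:diagram}(3) with $\beta$ in place of $P$. The boundaries of the $\MMM_i$ are nowhere dense. So it suffices to work near a potential $\ph\notin\bigcup_i\MMM_i$.

By \eqref{eqn:test} and Proposition \ref{prop:scale}, there are $n$ and a neighbourhood $\UUU$ of $\ph$ such that $X_n$ supports all maximising measures of all $\psi\in\UUU$. By \ref{C3}, the invariant measures on $X_n$ are carried by finitely many disjoint irreducible SFTs $Y^1,\dots,Y^q$.

Each restriction map $C^\alpha(X)\to C^\alpha(Y^j)$ is continuous and onto, hence open. Apply Contreras' theorem \cite{Co16} to each $Y^j$, with the $\alpha$th power of the metric. We obtain an open dense set of $\psi\in C^\alpha(X)$ for which every $\psi|_{Y^j}$ has a unique maximising measure, which is periodic.

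The condition that the numbers $\beta(\psi|_{Y^j})$ be distinct is open. It is also dense, since we may add a locally constant function that is constant on each $Y^j$. Every $\psi\in\UUU$ that satisfies both conditions has a unique maximising measure, and this measure is periodic.
\qed

\subsection{Proof of Corollary \ref{cor:square}}

Take $f$ and $\ph$ from the first part of Theorem \ref{thm:example}, and define $f$ on $[0,1)$ so that it is right-continuous. The itinerary map embeds $([0,1),f)$ in the coding space, and its image has countable complement.

Regard $\ph$ as a function on $[0,1)$, and put $b=6\cdot3^{\ph}$, which takes values in $\{2,6,18\}$. Define
\[
\hat f(x,y)=(f(x),\ b(x)y\bmod1).
\]
This map is affine and expanding on each of $38$ rectangles. It is exact because $f$ is exact and each vertical branch is onto.

The partition into rectangles is generating, and there are $b(x)$ rectangles above $x$. So an invariant measure that projects to $\mu$ has entropy at most
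\[
h(\mu)+\int\log b\,d\mu=\log6+h(\mu)+\log3\int\ph\,d\mu,
\]
with equality for the product of $\mu$ and Lebesgue measure. Since $\log3>1$, Theorem \ref{thm:example} shows that the maximal entropy is $\log6$, and that it is attained by these products for uncountably many non-atomic ergodic $\mu$. Choosing an ergodic component of maximal entropy from each product gives uncountably many ergodic measures of maximal entropy, with distinct projections.
\qed

\end{document}
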